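\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Krull--Schmidt for torsion-free modules]{The Krull--Schmidt theorem for
torsion-free modules of finite rank over integral domains}
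\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral domains over which torsion-free modules of finite rank
decompose uniquely into indecomposable modules. Apart from one explicit family,
they are the domains whose integral closure is a henselian valuation domain.
In the exceptional family, a residue field of the integral closure is real closed
and has a completion of degree $2$. This solves the Krull--Schmidt problem for
valuation domains, which was studied by V\'amos and by Goldsmith and May.

It follows that over every integral domain, such decompositions are unique if and
only if all indecomposable torsion-free modules of finite rank have local
endomorphism rings.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to characterize the integral domains $R$ with the
following property:
\sn
{\bf (KS)} any two decompositions of a torsion-free $R$-module of finite rank into
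indecomposable summands have the same summands, up to order and isomorphism.
\sn
We make no assumption on the Krull dimension or the characteristic of $R$, and $R$
need not be noetherian or integrally closed.

One definition is needed to state the answer. Let $W$ be a valuation domain with
quotient field $K$ and valuation $v$, and let $\tilde K$ be a maximal immediate
extension of $K$. For $a,b\in\tilde K\setminus K$ put
\[
\Lambda_a:=\{v(a-c)\mid c\in K\},\qquad a\approx b\ :\Longleftrightarrow\
v(a-b)>\Lambda_a\,.
\]
Then $\approx$ is an equivalence relation. Its classes are the {\bf holes} of $K$.
They correspond to the maximal chains of balls in $K$ with empty intersection, so
they do not depend on $\tilde K$. We say that $W$ has {\bf at most one type of
hole} if for all $a,b\in\tilde K\setminus K$ there are $c\in K^\times$ and $d\in K$
with $b\approx ca+d$. This holds trivially when $W$ is maximal.

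\begin{theorem}\label{main}
Let $R$ be an integral domain with integral closure $V$. The following are
equivalent:
\sn
1) $R$ satisfies (KS).
\sn
2) Every indecomposable torsion-free $R$-module of finite rank has a local
endomorphism ring.
\sn
3) $V$ is a valuation domain, and either $V$ is henselian or it has a prime ideal
$Q$ such that
\begin{itemize}
\item[{\bf (E1)}] the field $k=V_Q/Q$ is real closed, and its completion with
respect to the valuation ring $V/Q$ is $k(\sqrt{-1})$;
\item[{\bf (E2)}] $V_Q$ is henselian and has at most one type of hole;
\item[{\bf (E3)}] the conductor $(R:V)$ is not contained in $Q$.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sectproof}. For valuation domains, (E3) is
automatic. For many classes of rings the exceptional case does not occur at all.

\begin{corollary}\label{cor}
1) A domain that is countable or of positive characteristic satisfies (KS) if and
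only if its integral closure is a henselian valuation domain.
\sn
2) A noetherian domain satisfies (KS) if and only if it is a henselian local ring
of dimension at most $1$.
\end{corollary}

J\'onsson \cite{Jo} showed that (KS) fails for $\mathbb Z$, and it also fails for
$\mathbb Z_{(p)}$; see \cite{Ar} for this and for a question of Butler about it.
Over a maximal valuation domain, torsion-free modules of finite rank are direct
sums of modules of rank $1$ (Kaplansky \cite{Ka2}), and (KS) holds. V\'amos
\cite{Va} proved (KS) for all henselian valuation domains. He also described the
non-henselian valuation domains whose maximal immediate extension has finite rank
\cite[Theorem~5]{Va}. That rank is then $2$, and a real closed residue field
appears as in (E1). These rings satisfy (KS) too, so henselianity is not
necessary. The problem of finding all valuation domains with (KS) was taken up by
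Goldsmith and May \cite{GM}, who showed that (KS) fails for classes of
non-henselian ones, including those that are discrete of rank $1$. To our
knowledge, no characterization was known even for valuation domains.
Theorem~\ref{main} gives one for all domains, and it shows that the exceptional
family is strictly larger than the one found by V\'amos. For general background
see \cite[Chapter~XV]{FS}. Local endomorphism rings of \emph{finitely generated}
torsion-free modules in dimension $1$ are studied in \cite{AHP}.

Several of our tools have a history. Describing a module through the divisible
part of its completion is classical; Lady \cite{La} related it to representations
of species, and Couchot \cite{Co} extended Lady's method to almost maximal valuation
domains. Holes come from the theory of non-archimedean normed spaces \cite{vR}.
Ishizuka \cite{Is} studies such spaces inside the spherical completion, as we do
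in Section~\ref{sectholes}. Of the module theoretic work mentioned so far, none
is used in our proofs.

There are two main ingredients. In Section~\ref{sectobs} we show that over a
non-henselian valuation domain, two non-isomorphic planes in the maximal immediate
extension of a suitable localization already destroy uniqueness. In
Section~\ref{sectone} we treat the opposite situation of a single type of hole.
There we prove that every torsion-free module of finite rank is a direct sum of
explicit modules of polynomials in one element of $\tilde K$
(Theorem~\ref{structure}). This result may be of independent interest.

We end the introduction with examples.

\begin{example}\label{exR}
Identify $\C$ with $\C_p$ by a field isomorphism, and let $V_0$ be the valuation
ring induced on $\R$. The negative number $1-p^3$ is a square in $\mathbb Q_p$.
So $V_0$ is not henselian, and the completion of $\R$ for $V_0$ is $\C$. By
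Theorem~\ref{main} with $Q=0$, the ring $V_0$ satisfies (KS). Its maximal immediate
extension has infinite rank, because $\C_p$ is algebraically closed but not
spherically complete.
\end{example}

\begin{example}
The valuation domain $V_0+t\,\R[[t]]$ satisfies (KS). Its subring
$V_0+t^2\,\R[[t]]$ has the same integral closure, but it violates (E3), so (KS)
fails for it. In Example~\ref{exhole} we construct a valuation domain with (E1) and
(E2) for which $V_Q$ is not maximal.
\end{example}

\section{Preliminaries}

\subsection{Notation and facts from valuation theory}
Unless we speak of a quotient, a {\bf module} over a domain $R$ with quotient field
$K$ is a torsion-free module $M$ of finite rank. We view it inside the vector space
$KM$, and we view homomorphisms as $K$-linear maps. Modules over an overring of $R$
in $K$ have the same homomorphisms over both rings. Hence (KS) passes to
overrings.

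For a prime $P$ of a valuation domain $V$ we write $k(P)=V_P/P$. A hat denotes
completion; $k(P)$ is completed with respect to $V/P$. For a vector space $U$ over
a valued field $k$ we put $\hat U=\hat k\otimes_kU$. For a convex subgroup $H$ of a
value group, $H^\downarrow$ is the initial segment generated by $H$. Each set
$\Lambda_a$ is an initial segment without a largest element. The phrase ``for $c$
close to $a$'' means ``for all $c\in K$ with $v(a-c)$ large enough in
$\Lambda_a$''.

We use the approximation theorem for independent valuations, the Artin--Schreier
theorem, and the following facts; see \cite{Bo,EP,Ka1}.
\sn
{\bf (V1)} Let $\tilde W$ be the valuation ring of $\tilde K$. Every chain of cosets
of $\tilde W$-submodules of $\tilde K$ has non-empty intersection. In particular,
$\tilde W/\tilde P$ is complete for every prime $\tilde P$.
\sn
{\bf (V2)} (Kaplansky) Let $W$ be henselian of residue characteristic $0$. Then $K$
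has no proper immediate algebraic extension. Take $a\in\tilde K\setminus K$ and
$0\ne g\in K[x]$, and write $g(x)=\sum_m g_m(c)(x-c)^m$. For $c$ close to $a$,
\[
vg(c)\;=\;vg(a)\;=\;\min_m\, v\bigl(g_m(c)(a-c)^m\bigr).
\]
\sn
{\bf (V3)} Let $k$ be non-trivially valued. A finite-dimensional Hausdorff
topological vector space over $\hat k$ has the product topology
\cite[VI, \S5, no.~2]{Bo}. If the valuation has two independent extensions to a
finite extension $\ell$ of $k$, then $\hat k\otimes_k\ell$ is not local
\cite[VI, \S8, no.~2]{Bo}.
\sn
{\bf (V4)} (F.\,K.~Schmidt) A field with two independent non-trivial henselian
valuations is separably closed.

\subsection{Splitting primes}
We call a non-maximal prime $Q$ of a valuation domain $V$ {\bf splitting} if $k(Q)$
is not separably closed in its completion. Dependent valuations have the same
completion. So for primes $P\subseteq Q$, the splitting primes of $V_Q/P$ correspond
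to the splitting primes $P'$ of $V$ with $P\subseteq P'\subsetneq Q$. The second
part of the next lemma is close to \cite[Theorem~5]{Va}.

\begin{lemma}\label{split}
Let $V$ be a valuation domain with quotient field $K$.
\sn
1) If $V$ has no splitting prime, then it is henselian.
\sn
2) If $0$ is the only splitting prime and all elements of $\hat K$ have degree at
most $4$ over $K$, then $K$ is real closed and $\hat K=K(\sqrt{-1})$.
\end{lemma}
\begin{proof}
1): Suppose that $V$ has distinct extensions $V_1,V_2$ to a finite extension of $K$.
The valuation ring $V_1V_2$ lies over $V_Q$ for some prime $Q$. On its residue
field $\ell$, the rings $V_1,V_2$ induce independent non-trivial extensions of
$V/Q$. By (V3), $\widehat{k(Q)}\otimes\ell$ is not local. Hence $Q$ is splitting.
\sn
2): Let $K_1\neq K$ be the separable closure of $K$ in $\hat K$. It is finite over
$K$ by the primitive element theorem. As $K$ is dense in $K_1$, the rings $V$ and
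$V_1=\hat V\cap K_1$ have the same quotients by non-zero primes. So $V_1$ has no
splitting prime and is henselian.

Let $V_L$ be its extension to the Galois closure $L$ of $K_1|K$. Choose a
$K$-automorphism $\sigma$ of $L$ that is not the identity on $K_1$. By density,
$\sigma$ is not continuous. Thus the henselian rings $V_L$ and $\sigma V_L$ are
independent, and $L$ is separably closed by (V4). So $K$ is real closed, and its
proper algebraic extension $\hat K$ is $K(\sqrt{-1})$.
\end{proof}

\subsection{Two criteria}
The first criterion extends the result of V\'amos for henselian valuation domains.

\begin{lemma}\label{local}
Assume that the integral closure of $R$ is a henselian valuation domain. Let
$E\neq0$ be an $R$-subalgebra of a finite-dimensional $K$-algebra. If $E$ has no
non-trivial idempotents, then $E$ is local.
\end{lemma}
\begin{proof}
Take $f\in E$ and put $C=R[f]$. The minimal primes of $C$ are contracted from the
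artinian ring $KC$, so they are finite in number. For each such prime
$\mathfrak p$, the ring $C/\mathfrak p$ lies between $R$ and a finite extension $L$
of $K$. Its integral closure in $L$ contains that of $R$, which is a valuation ring
of $L$. Hence $C/\mathfrak p$ is local.

Thus $\operatorname{Spec}C$ is a finite union of closed sets with one closed point
each. If two of them meet, they have the same closed point. As
$\operatorname{Spec}C$ is connected, $C$ is local. So $f$ or $1-f$ is a unit of $E$.
\end{proof}

All our counterexamples to (KS) come from the following standard device.

\begin{lemma}\label{swap}
Let $X$ be an indecomposable module and $f\in\End X$. Let $X_1,X_2$ be submodules
of $X$ with $fX\subseteq X_1$ and $(1-f)X\subseteq X_2$. If (KS) holds, then
$X\cong X_1$ or $X\cong X_2$.
\end{lemma}
\begin{proof}
The map $x\mapsto(fx,(1-f)x)$ splits the sum map $X_1\oplus X_2\to X$. By (KS), $X$
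is isomorphic to a summand of some $X_j$. Now compare ranks.
\end{proof}

\subsection{Modules defined on a fibre}
Let $T$ be a local domain with maximal ideal $\fq$ and residue field $k$. Let
$D\subseteq k$ be a subring with quotient field $k$, and let $D^*\subseteq T$ be its
preimage. The {\bf fibre} of a $T$-module $N$ is $\bar N=N/\fq N$. For a
$D$-submodule $Y$ that spans $\bar N$, let $N[Y]$ be the preimage of $Y$ in $N$.
This is a $D^*$-module with $T\cdot N[Y]=N$. Therefore
\begin{equation}\label{hom}
\Hom_{D^*}(N[Y],N'[Y'])=\{\varphi\in\Hom_T(N,N')\mid\bar\varphi Y\subseteq Y'\}.
\end{equation}

\begin{lemma}\label{descend}
If $D^*$ satisfies (KS), then so does $D$.
\end{lemma}
\begin{proof}
To a $D$-module $Y$ with $kY=k^n$ assign $T^n[Y]$. This assignment respects direct
sums. By (\ref{hom}), it preserves and reflects isomorphism, because
$\mathrm{GL}_n(T)\to\mathrm{GL}_n(k)$ is onto. It preserves indecomposability by
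Nakayama's lemma.
\end{proof}

\subsection{Holes and planes}\label{sectholes}
Let $W$ be a valuation domain with maximal ideal $\fq$ and residue field $k$. For a
non-zero finite-dimensional $K$-subspace $U\subseteq\tilde K$ put
$U^\circ=U\cap\tilde W$. As $\tilde K|K$ is immediate, the fibre of $U^\circ$ is
$k$. We call a finite direct sum of such modules {\bf standard}.

If $N$ is standard, every non-zero element of $KN$ is a scalar multiple of an
element of $N\setminus\fq N$. Hence a homomorphism $\varphi:N\to N'$ of standard
modules that is injective on fibres is injective, and
$\varphi(N)=N'\cap\varphi(KN)$. This has three consequences:
\sn
{\bf (S1)} an endomorphism of a standard module that is bijective on the fibre is
an automorphism;
\sn
{\bf (S2)} an idempotent endomorphism that is zero on the fibre is zero;
\sn
{\bf (S3)} a homomorphism $U^\circ\to U'^\circ$ that is non-zero on the fibres
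preserves values, and it is an isomorphism if $\dim U=\dim U'$.
\sn
We call the modules $(K+Ka)^\circ$, for $a\in\tilde K\setminus K$, the {\bf planes}
of $W$. If $b\approx ca+d$, then $x+yb\mapsto x+y(ca+d)$ preserves values. So if
$W$ has at most one type of hole, all its planes are isomorphic.

\begin{lemma}\label{planes}
Assume that all planes of $W$ are isomorphic.
\sn
1) The sets $\Lambda_a$ are translates of each other.
\sn
2) If $W$ is henselian of residue characteristic $0$, then no $\Lambda_a$ is a
translate of a set $H^\downarrow$, and $W$ has at most one type of hole.
\end{lemma}
\begin{proof}
An isomorphism $\varphi:(K+Ka)^\circ\to(K+Kb)^\circ$ preserves values by (S3).
Write $\varphi(a)/\varphi(1)=r(b)$ with a fractional linear transformation $r$ over
$K$. Then $v(r(b)-c)=v(a-c)$ for all $c\in K$, and hence
\begin{equation}\label{moeb}
a\approx r(b).
\end{equation}
1): Affine transformations of $b$ translate $\Lambda_b$, and
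$\Lambda_{1/b}=\Lambda_b$ when $vb=0$. Now use (\ref{moeb}).
\sn
2): Suppose that $\Lambda_b$ is a translate of $H^\downarrow$. After an affine
transformation, $\Lambda_b=H^\downarrow$ and $vb\ge0$. Put $P=\{x\in W\mid vx>H\}$.
The residue $\bar b$ of $b$ modulo $P\tilde W$ lies in an immediate extension of
$k(P)$, but not in $k(P)$. By (V2), applied to $W/P$, it is transcendental over
$k(P)$. It follows that $b^2\notin K$ and $\Lambda_{b^2}=H^\downarrow$.

By (\ref{moeb}) we have $b^2\approx(\alpha b+\beta)/(\gamma b+\delta)$, where we may
take the four coefficients in $W$ and one of them a unit. Then
$v(b^2(\gamma b+\delta)-\alpha b-\beta)>H$. This gives a non-trivial algebraic
relation for $\bar b$, a contradiction.

For the last assertion, by (\ref{moeb}) it suffices to show that $1/b$ lies in the
same hole as an affine function of $b$. We may assume $vb=0$. As $\Lambda_b$ is not
of the form $H^\downarrow$, there is $c\in K$ with $v(b-c)>0$ and
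$2v(b-c)>\Lambda_b$. Then
\[
\frac1b-\frac{2c-b}{c^2}=\frac{(b-c)^2}{bc^2}
\]
has value greater than $\Lambda_b=\Lambda_{1/b}$, as required.
\end{proof}

\section{Obstructions over valuation domains}\label{sectobs}

\subsection{The basic construction}

\begin{proposition}\label{obstruction}
Let $V$ be a valuation domain with (KS), let $Q$ be a splitting prime, and put
$k=k(Q)$ and $W=V_Q$. Then:
\sn
1) every element of $\hat k$ has degree at most $4$ over $k$;
\sn
2) all planes of $W$ are isomorphic.
\end{proposition}
\begin{proof}
Put $D=V/Q$, so that $V=D^*$ inside $W$. Suppose that 1) or 2) fails. We construct
modules that contradict Lemma~\ref{swap}.
\sn
{\it An order and two ideals.} Choose a separable extension $\ell\subseteq\hat k$ of
$k$ of finite degree $d\ge2$. Then $\hat k$ is a direct factor of
$\hat k\otimes_k\ell$. Take $f\in\ell$ so close to the corresponding idempotent
that its characteristic polynomial lies in $D[x]$ and reduces to $(x-1)x^{d-1}$.
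The norms of $f$ and $1-f$ are non-units of $D$. Hence $f$ and $1-f$ are non-units
of the domain $O=D[f]$, which is finite and free over $D$. With $\eps^2=0$, put
\[
F=O[\eps],\qquad F_1=fO+\eps O,\qquad F_2=(1-f)O+\eps O,\qquad U=kF.
\]
The quotient $F/\eps F$ is torsion-free over $D$, but $F_j/\eps F_j$ is not.
Therefore
\begin{equation}\label{nonprinc}
uF\ne F_j\qquad\text{for all }u\in U\text{ and }j=1,2.
\end{equation}
Since $f$ is separable over $k$, the element $\theta=f+\eps$ generates the local
$k$-algebra $U=k(f)[\eps]$. Put $n=\dim_kU$.
\sn
{\it The modules.} If 1) fails, choose $t\in\hat k$ with $1,t,\dots,t^4$ linearly
independent over $k$, and put $N_1=N_2=W$. Otherwise choose any
$t\in\hat k\setminus k$, and let $N_1,N_2$ be non-isomorphic planes. In the second
case, all homomorphisms between $N_1$ and $N_2$ vanish on the fibres, by (S3). Put
$N=N_1^n\oplus N_2^n$ and identify $\bar N$ with $U\oplus U$.

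Let $Z=t^2+t\theta\in\hat U$. For $G\in\{F,F_1,F_2\}$, let $\hat G$ be the closure
of $G$ in $\hat U$. The set
\[
\{(x,y)\in\hat U\oplus\hat U\mid y-Zx\in\hat G\}
\]
is an open $\hat D$-submodule. Let $Y_G$ be its intersection with $U\oplus U$. Then
$Y_G$ spans $U\oplus U$, and its closure is the displayed set. The largest
$\hat k$-subspace of this closure is the graph of multiplication by $Z$. Put
$X=N[Y_F]$ and $X_j=N[Y_{F_j}]$.
\sn
{\it Their homomorphisms.} Let $\varphi:X\to N[Y_G]$ be a homomorphism, and write
$\bar\varphi=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ with entries
in $\End_kU$. By continuity, $\bar\varphi$ preserves the graph of $Z$. This means
\[
C+EZ=ZA+ZBZ.
\]
In the first case, the coefficient of $t^4$ gives $B=0$, and then the constant
coefficient gives $C=0$. In the second case, $B=C=0$ by the choice of $N_1,N_2$.
In both cases we get $t(E-A)+E\theta-\theta A=0$. So $E=A$, and $A$ commutes with
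$\theta$. Thus $\bar\varphi$ is multiplication by some $u\in U$.

As $U$ has no non-trivial idempotents, (S2) shows that $X$ is indecomposable. An
isomorphism $X\to X_j$ would give $uY_F=Y_{F_j}$ and hence $uF=F_j$, contrary to
(\ref{nonprinc}). Finally, multiplication by $f$ on $U\oplus U$ lifts to an
endomorphism $\varphi$ of $N$. It satisfies $\varphi X\subseteq X_1$ and
$(1-\varphi)X\subseteq X_2$. This contradicts Lemma~\ref{swap}.
\end{proof}

\subsection{Non-henselian valuation domains with (KS)}

\begin{proposition}\label{valnec}
A non-henselian valuation domain $V$ with (KS) has a prime $Q$ that satisfies (E1)
and (E2).
\end{proposition}
\begin{proof}
By Lemma~\ref{split} there is a splitting prime $Q$. Put $W=V_Q$. Let
$P\subsetneq Q$ be another splitting prime, and let $H$ be the corresponding convex
subgroup of the value group of $W$. By (V1), $\tilde W/P\tilde W$ contains the
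completion of $W/P$. Lift an element of this completion that is not in $W/P$. The
lift $a$ satisfies $\Lambda_a=H^\downarrow$.

The set $H^\downarrow$ and its translates determine $H$, as their group of periods.
So by Proposition~\ref{obstruction} and part 1) of Lemma~\ref{planes}, there is at
most one such $P$. This applies to every splitting prime $Q$, so $V$ has at most two
splitting primes.

Suppose that there are two, $P\subsetneq Q$. By part 1) of
Proposition~\ref{obstruction}, we can apply part 2) of Lemma~\ref{split} to $V_Q/P$.
Thus $\widehat{k(P)}$ is algebraically closed, and so is its residue field $k(Q)$.
This is impossible, since $Q$ is splitting.

Hence $Q$ is the only splitting prime. Lemma~\ref{split} now shows that $V_Q$ is
henselian and that (E1) holds. In particular, $V_Q$ has residue characteristic $0$.
Proposition~\ref{obstruction} and part 2) of Lemma~\ref{planes} give (E2).
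\end{proof}

\section{Valuation domains with one type of hole}\label{sectone}

In Sections~\ref{sectP} and~\ref{sectdec}, $W$ is a henselian valuation domain of
residue characteristic $0$ with at most one type of hole, and $\fq$ is its maximal
ideal. The letters $I,J$ denote non-zero $W$-submodules of $K$.

\subsection{Modules of polynomials}\label{sectP}
Assume that $W$ is not maximal, and fix $a\in\tilde K\setminus K$. It is
transcendental over $K$ by (V2). For $j\ge1$ define
\begin{align*}
\fb&:=\{y\in K\mid vy+\lambda\ge0\text{ for some }\lambda\in\Lambda_a\},\\
P_j(I)&:=\{g(a)\mid g\in K[x],\ \deg g<j\}\cap I\tilde W .
\end{align*}
Thus $P_1(I)=I$. By (V2), the coefficient of $a^j$ in an element of $P_{j+1}(I)$
lies in $I\fb^j$. The polynomials $y(a-c)^j$ show that every element of $I\fb^j$
occurs. So we have an exact sequence
\[
0\longrightarrow P_j(I)\longrightarrow P_{j+1}(I)\longrightarrow I\fb^j
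\longrightarrow0 .
\]
We denote its class in $\Ext_W(I\fb^j,P_j(I))$ by $e_j(I)$.

Again by (V2), $vg'(a)\ge vg(a)-v(a-c)$ for $c$ close to $a$. Hence differentiation
maps $P_{j+1}(I)$ into $P_j(I\fb)$. It multiplies the coefficient of $a^j$ by $j$,
which is a unit of $W$. So for $1\le j'\le j$, a suitable non-zero rational multiple
of the $(j-j')$-th derivative is a homomorphism
\begin{equation}\label{der}
\partial:P_j(I)\to P_{j'}(I\fb^{j-j'})\quad\text{with}\quad
\partial_*e_j(I)=e_{j'}(I\fb^{j-j'}).
\end{equation}
For $j'=1<j$, it is a unit multiple of the projection $P_j(I)\to I\fb^{j-1}$.

\begin{lemma}\label{ext}
For every non-zero $e\in\Ext_W(J,P_j(I))$ there is $c\in K^\times$ such that
$J=cI\fb^j$ and multiplication by $c$ carries $e$ to $e_j(cI)$.
\end{lemma}
\begin{proof}
First let $j=1$. Represent $e$ by a module $M\subseteq K^2$ that meets
$K\times0$ in $I\times0$ and has second projection $J$. For $0\ne y\in J$, the set
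\[
B_y=\{z\in K\mid(-zy,y)\in M\}
\]
is a coset of $y^{-1}I$. These cosets form a chain. Their intersection is empty,
since a common point would split the extension. By (V1) there is $b\in\tilde K$ that
lies in all the sets $B_y+y^{-1}I\tilde W$, and $b\notin K$. We claim that
\[
M=\{(x,y)\in K^2\mid x+yb\in I\tilde W\}.
\]
For $y\in J$, the two conditions on $x$ agree by the choice of $b$. If $y\notin J$
and $x+yb\in I\tilde W$, then $J\subseteq yW$, and $-x/y$ is a common point of the
cosets. This is impossible, so the claim holds.

Choose $c,d$ with $b\approx c^{-1}a+d$. Then $(x,y)\mapsto c(x+yd)+ya$ is an
isomorphism from $M$ onto $P_2(cI)$. It is multiplication by $c$ on $I$ and the
identity on $J$. This settles the case $j=1$.

Now let $j\ge2$. By induction, every non-zero class in $\Ext(J,P_{j-1}(I))$ is the
pull-back of $e_{j-1}(I)$ along an isomorphism $J\to I\fb^{j-1}$. So the connecting
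map
\[
\Hom(J,I\fb^{j-1})\longrightarrow\Ext(J,P_{j-1}(I))
\]
is onto. Therefore $\partial_*:\Ext(J,P_j(I))\to\Ext(J,I\fb^{j-1})$ is injective,
for every $I$. Apply the case $j=1$ to $\partial_*e\neq0$. We get $c$ with
$J=cI\fb^j$ and
\[
\partial_*c_*e=e_1(cI\fb^{j-1})=\partial_*e_j(cI).
\]
By injectivity, $c_*e=e_j(cI)$.
\end{proof}

\begin{lemma}\label{incl}
Let $I'=I''\fb$ for some $I''$. If $I'\fb^j=I\fb^j$ for some $j\geq1$, then
$I'\subseteq I$.
\end{lemma}
\begin{proof}
Put $W'=(\fb:\fb)$, a valuation overring of $W$. We have $(\fb^j:\fb^j)=W'$.
Indeed, suppose that $z\fb^j\subseteq\fb^j$ and that $zw\notin\fb$ for some
$w\in\fb$. Then $\fb\subseteq zw\fq$, and so $(zw)^j\in\fb^j\subseteq(zw)^j\fq$,
which is absurd.

Suppose that $y\in I'\setminus I$. Then $I'\fb^j=I\fb^j\subseteq y\fb^j$, whence
$I'\subseteq yW'$. As $I'$ is a $W'$-module, $I''\fb=I'=yW'$. So $\fb$ is invertible
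over $W'$, and therefore principal over $W'$. The set of values of the non-zero
elements of $\fb$ is $-\Lambda_a$. Hence $\Lambda_a$ is a translate of some
$H^\downarrow$, contrary to Lemma~\ref{planes}.
\end{proof}

\subsection{The decomposition theorem}\label{sectdec}

\begin{theorem}\label{structure}
If $W$ is not maximal, every $W$-module is a direct sum of modules $P_j(I)$. If $W$
is maximal, every $W$-module is a direct sum of modules $P_1(I)=I$.
\end{theorem}
\begin{proof}
We use induction on the rank of the module $N$. Choose an exact sequence
$0\to N'\to N\to J\to0$. If $W$ is maximal, then $\Ext(J,I)=0$ for all $I$, by the
argument at the beginning of the proof of Lemma~\ref{ext}. This gives the second
assertion, which is Kaplansky's theorem.

Otherwise write $N'=\bigoplus_sP_{j_s}(I_s)$, and let $(x_s)_s$ be the components of
the class of the extension. We may assume that they are not all zero. By
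Lemma~\ref{ext} we can rescale the $I_s$ so that $J=I_s\fb^{j_s}$ and
$x_s=e_{j_s}(I_s)$ whenever $x_s\ne0$. Among these indices choose $s$ with $j_s$
maximal and, subject to this, with $I_s$ minimal.

Let $t\ne s$ with $x_t\ne0$. Then $I_s\fb^{j_s-j_t}\subseteq I_t$. This holds by
the choice of $s$ if $j_t=j_s$, and by Lemma~\ref{incl} if $j_t<j_s$. Composing
(\ref{der}) with this inclusion, we obtain
\[
h_t:P_{j_s}(I_s)\to P_{j_t}(I_t)\quad\text{with}\quad(h_t)_*x_s=x_t.
\]
The automorphism $1-\sum_th_t$ of $N'$ changes the class into one whose only
non-zero component is $x_s$. Hence
$N\cong P_{j_s+1}(I_s)\oplus\bigoplus_{t\ne s}P_{j_t}(I_t)$.
\end{proof}

\begin{corollary}\label{flag}
Every $W$-module has the form $N_0\oplus N_1$, where $N_0=\fq N_0$ and $N_1$ is
standard. The image of $\End N_1$ in $\End_k\bar N_1$ is the algebra $\cP$ of all
endomorphisms that preserve a certain flag. Every idempotent of $\cP$ lifts to an
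idempotent of $\End N_1$.
\end{corollary}
\begin{proof}
We have $P_j(I)=IP_j(W)$. If $I$ is not principal, then $I=\fq I$; let $N_0$ be the
sum of these summands. The remaining summands are isomorphic to the standard
modules $P_j(W)$, whose fibre is $k$. For $j\le j'$, the multiples of the inclusion
$P_j(W)\to P_{j'}(W)$ induce all linear maps of the fibres. For $j>j'$, every
homomorphism is zero on the fibres, by (S3). This describes the image.

The coordinate projections are primitive orthogonal idempotents of $\cP$ with sum
$1$. So every idempotent of $\cP$ is conjugate to a sum of some of them. Such sums
lift to idempotents, and units of $\cP$ lift to units by (S1).
\end{proof}

\subsection{A field with exactly one type of hole}

\begin{example}\label{exhole}
Let $k$ be a field of characteristic $0$. Let $\tilde K=k((t^{\R}))$ be the Hahn
series field, and put $a=\sum_{n\ge1}t^{-1/n}$. Elements of
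$K_0=k(t^\gamma\mid\gamma\in\R)$ have only finitely many terms with negative
exponent. So no $c\in K_0$ satisfies $v(a-c)\ge0$. By Zorn's lemma, choose a field
$K$ between $K_0$ and $\tilde K$ that is maximal with this property. Then $K$ is
closed in $\tilde K$, hence henselian, and $a\notin K$.

Take $b\in\tilde K\setminus K$. Then $\Lambda_b=(-\infty,\rho)$ with $\rho\in\R$. By
maximality, $r(b)\approx a$ for some non-constant $r\in K(x)$. By (V2), every
element $\beta$ that is algebraic over $K$ satisfies $v(b-\beta)<\rho$. Choose
$\lambda_0<\rho$ that exceeds $v(b-\beta)$ for all zeros and poles $\beta$ of $r'$.
For $c\in K$ with $\lambda=v(b-c)>\lambda_0$, factoring $r'$ gives
\[
r'(c+z)=r'(c)\sum_{m\ge0}u_mz^m\quad\text{with}\quad u_0=1,\quad
vu_m\ge-m\lambda_0 .
\]
Integrating term by term, we find
\[
v\bigl(r(b)-r(c)-r'(c)(b-c)\bigr)\ \ge\ vr'(c)+2\lambda-\lambda_0 .
\]
For $\lambda$ near $\rho$, this exceeds $vr'(c)+\rho$. Hence
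$a\approx r(c)+r'(c)(b-c)$. So the valuation ring $W$ of $K$ is not maximal and has
at most one type of hole. For $k=\R$, the preimage in $W$ of the ring $V_0$ of
Example~\ref{exR} satisfies (E1) and (E2).
\end{example}

\section{Real closed fields with quadratic completion}\label{sectrc}

In this section $k$ is a real closed field with a valuation ring $\bar V$ such that
$\hat k=k(i)$, where $i=\sqrt{-1}$. We write $\hat V$ for the valuation ring of
$\hat k$, and $\sigma$ for the non-trivial automorphism of $k(i)|k$. The following
lemma belongs to the representation theory of Dynkin species \cite{DR}; we give a
direct proof.

\begin{lemma}\label{species}
Let $U$ be a finite-dimensional $k$-space with a flag, and let
$\Delta\subseteq\hat U$ be a $\hat k$-subspace. There are orthogonal idempotents
$\pi_j\in\End_kU$ with sum $1$ that preserve the flag and $\Delta$, and that have
rank at most $1$ on $\hat U/\Delta$.
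\end{lemma}
\begin{proof}
Write $\Delta\cap\sigma\Delta=\hat U^-$ and $\Delta+\sigma\Delta=\hat U^+$ with
subspaces $U^-\subseteq U^+$ of $U$. Choose a basis of $U$ that is adapted both to
the given flag and to $U^-\subseteq U^+$. The lines spanned by the basis vectors in
$U^-$ or outside $U^+$ split off, compatibly with the flag and with $\Delta$. So we
may assume that $\hat U=\Delta\oplus\sigma\Delta\neq0$. Then $\Delta$ is the
$i$-eigenspace of some $J\in\End_kU$ with $J^2=-1$.

Refine the flag to a full flag $(G_m)_m$ with $G_1=kx$. Let
$Jx\in G_m\setminus G_{m-1}$, so that $m\ge2$. Choose a linear form $\mu$ that
vanishes on $G_{m-1}$ and has $\mu(Jx)=1$. Then
\[
\pi(y)=\mu(Jy)\,x+\mu(y)\,Jx
\]
is a projection onto $kx+kJx$. It commutes with $J$, preserves the flag, and has
rank $1$ on $\hat U/\Delta$. Apply induction to its kernel.
\end{proof}

\begin{proposition}\label{rc}
Let $D$ be a subring of $k$ with integral closure $\bar V$, and assume that
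$s\bar V\subseteq D$ for some $s\ne0$. Let $U\ne0$ be a finite-dimensional
$k$-space, $\cP$ the algebra of endomorphisms that preserve a given flag, and $Y$
a $D$-submodule that spans $U$. If $E=\{\varphi\in\cP\mid\varphi Y\subseteq Y\}$ has
no non-trivial idempotents, then it is local.
\end{proposition}
\begin{proof}
The closure of $D$ in $\hat k$ is $\hat D=D+s\hat V$. Its integral closure is
$\hat V=\bar V+s\hat V$, which is henselian because $\hat k$ is algebraically
closed. The module $Y$ is open in $U$. So its closure $\hat Y$ is an open
$\hat D$-submodule of $\hat U$, and $\hat Y\cap U=Y$. Let $\Delta$ be the largest
$\hat k$-subspace of $\hat Y$, and put $Y'=\hat Y/\Delta$.

We claim that $Y'$ is bounded in $\hat U/\Delta$. The open $\hat V$-module
$s\hat VY'\subseteq Y'$ contains no line. Its non-zero scalar multiples therefore
define a Hausdorff vector space topology. By (V3) this is the product topology, and
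the claim follows.

Put $\cA=\{\varphi\in\cP\mid\varphi\Delta\subseteq\Delta\}$. Let
$\rho:\cA\to\End_{\hat k}(\hat U/\Delta)$ be the natural map, and let $\cA'$ be the
$\hat k$-span of $\rho(\cA)$. As $Y'$ is open and bounded,
\[
E'=\{\psi\in\cA'\mid\psi Y'\subseteq Y'\}
\]
is an open $\hat D$-subalgebra of $\cA'$. Moreover, $E=\rho^{-1}(E')$. If
$\ker\rho$ contains a non-zero idempotent, then this idempotent lies in $E$ and
equals $1$. In that case $E=\cA$ is finite-dimensional over $k$, hence local. So we
may assume that $\ker\rho$ has no non-zero idempotents. Then it is nilpotent.

Let $\psi\in E'$ be an idempotent. Take the $\pi_j\in\cA$ from Lemma~\ref{species}.
The $\rho(\pi_j)$ have rank at most $1$, so they are zero or primitive in $\cA'$.
Hence $\psi=u\rho(\pi)u^{-1}$, where $u\in\cA'^\times$ and $\pi$ is a sum of some of
the $\pi_j$. Now $\cA^\times$ is dense in $\cA$, and $\rho(\cA)$ is dense in $\cA'$.
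Since $E'$ is open, we can choose $u_0\in\cA^\times$ with $\rho(u_0)$ so close to
$u$ that $\rho(u_0\pi u_0^{-1})\in E'$. Then the idempotent $u_0\pi u_0^{-1}$ lies
in $E$. So $\pi$ and $\psi$ are trivial.

By Lemma~\ref{local}, $E'$ is local. If $\varphi\in E$ and $\rho(\varphi)$ is a unit
of $E'$, then $\varphi$ is a unit of $\cA$, and
$\varphi^{-1}\in\rho^{-1}(E')=E$. Hence $E$ is local.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sectproof}

In Theorem~\ref{main}, the implication from 2) to 1) is the
Krull--Schmidt--Azumaya theorem. We divide the rest of the theorem into two
propositions.

\begin{proposition}\label{suff}
If condition 3) holds, then every indecomposable $R$-module has a local
endomorphism ring.
\end{proposition}

\begin{proposition}\label{nec}
If $R$ satisfies (KS), then condition 3) holds.
\end{proposition}

\subsection{Proof of Proposition~\ref{suff}}
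If $V$ is henselian, apply Lemma~\ref{local}. Otherwise put $W=V_Q$ and choose
$s\in(R:V)\setminus Q$. Then $Q\subseteq sV\subseteq R$. So $R=D^*$ inside $W$,
where $D=R/Q$ satisfies the assumptions of Proposition~\ref{rc}.

Let $M$ be an indecomposable $R$-module and put $N=WM$. Then $QN=QM\subseteq M$, so
$M=N[Y]$ with $Y=M/QN$. Write $N=N_0\oplus N_1$ as in Corollary~\ref{flag}. Since
$N_0=QN_0\subseteq M$, we have $M=N_0\oplus(M\cap N_1)$. If $N_1=0$, then $M$ is a
$W$-module, and we apply Lemma~\ref{local} to $W$.

Otherwise $N=N_1$. By (\ref{hom}), $\End M$ is the preimage of
$E=\{\varphi\in\cP\mid\varphi Y\subseteq Y\}$ under the surjection $\End N\to\cP$.
By Corollary~\ref{flag}, the idempotents of $E$ lift to $\End M$, so they are
trivial. Thus $E$ is local by Proposition~\ref{rc}. By (S1), every element of
$\End M$ whose image is a unit of $E$ is itself a unit. Hence $\End M$ is local.
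\qed

\subsection{Proof of Proposition~\ref{nec}}
We first deal with the integral closure.

\begin{lemma}\label{chain}
If $R$ satisfies (KS), then $V$ is a valuation domain.
\end{lemma}
\begin{proof}
Since $V$ is the intersection of the valuation overrings of $R$, it suffices to
show that they form a chain. Suppose that $V_1,V_2$ are incomparable. They induce
independent non-trivial valuation rings $D_1,D_2$ on the residue field $k$ of
$V_1V_2$. Put $D=D_1\cap D_2$, so that $D^*=V_1\cap V_2$. By Lemma~\ref{descend},
(KS) holds for $D$, and hence for $D_1$ and $D_2$.

Suppose that each $D_j$ has a non-principal ideal $J_j$. By approximation there is
$f\in D$ with $f\in J_1$ and $1-f\in J_2$. The module $X_j=D\cap J_j$ is not
isomorphic to $D$, because $X_jD_j=J_j$. This contradicts Lemma~\ref{swap} for
$X=D$.

So one of the $D_j$ is discrete of rank $1$. Then $k$ is neither real closed nor
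separably closed, because such fields have divisible value groups. By
Proposition~\ref{valnec}, each $D_j$ is henselian or has a henselian localization at
a non-zero prime. This contradicts (V4).
\end{proof}

Assume from now on that $R$ satisfies (KS) and that $V$ is not henselian. By
Proposition~\ref{valnec}, $V$ has a prime $Q$ with (E1) and (E2). It remains to
prove (E3). Put $\fq=Q\cap R$, $T=R_\fq$, $W=V_Q$ and $\bar V=V/Q$. Then $R$ is
local, and $W$ is the integral closure of $T$.

The extensions of $\bar V$ to $k(i)$ are $\bar V_1=\hat V$ and
$\bar V_2=\sigma\hat V$. They are independent, because $k$ is dense in $k(i)$ and so
$\sigma$ is not continuous. Their value groups are divisible, so their maximal
ideals $\fm_1,\fm_2$ are not principal.

\begin{lemma}\label{TW}
We have $T=W$.
\end{lemma}
\begin{proof}
Let $k_0\subseteq k$ be the residue field of $T$. The ring $\bar V$ is integral over
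$\bar V\cap k_0$. So $\bar V\cap k_0$ has exactly two extensions to the algebraic
closure $k(i)$ of $k_0$. Their decomposition groups have index $2$ and are
conjugate, hence equal. So $\bar V_1$ and $\bar V_2$ induce henselian valuations on
the same quadratic extension $k_1$ of $k_0$. These are independent, since the unique
extension to $k(i)$ of a common coarsening contains $\bar V_1$ and $\bar V_2$. By
(V4), $k_1=k(i)$. Hence $k_0=k$.

Suppose that $T\ne W$. Then there is $x\in Q\setminus T$. The $T$-module $I=T+Tx$ is
not cyclic, so its fibre has basis $\bar1,\bar x$. The line $k\bar x$ is the kernel
of $\bar I\to W/Q$, so it is stable under $\End I=(I:I)$. The ring $(I:I)$ lies
between $T$ and $W$. It is therefore local and integral over $T$, with residue field
$k$. Thus each of its elements acts on $\bar I$ as a scalar plus a nilpotent map.

Put $N=I^2$ and identify $k^2$ with $k(i)$, so that
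$\bar N=k(i)\oplus k(i)\bar x$. By the above, an endomorphism $\varphi$ of $N$ acts
on the subspace $k(i)\bar x$ and on the quotient $k(i)$ by the same $k$-linear map
$A=\alpha+\beta\sigma$, where $\alpha,\beta\in k(i)$. The preimage of $\bar V$ in
$T$ is an overring of $R$. Over it, consider the modules
\[
X=N[\bar V_1\oplus\bar V_2\bar x],\qquad X_1=N[\fm_1\oplus\bar V_2\bar x],\qquad
X_2=N[\bar V_1\oplus\fm_2\bar x].
\]
If $\varphi X\subseteq X$, then $A\bar V_1\subseteq\bar V_1$. Since
$\sigma\bar V_1=\bar V_2$ is unbounded for $\bar V_1$, this forces $\beta=0$. If
moreover $\varphi$ is idempotent, then $\alpha\in\{0,1\}$. Then $\bar\varphi=\alpha$,
and $\varphi=\alpha$ by Nakayama's lemma. So $X$ is indecomposable. An isomorphism
$X\to X_j$ would give $\alpha\bar V_j=\fm_j$, which is impossible.

Choose $f\in k(i)$ with $f\in\fm_1$ and $1-f\in\fm_2$. Multiplication by $f$ on
$k^2$ lifts to a matrix over $T$. The resulting endomorphism of $X$ contradicts
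Lemma~\ref{swap}.
\end{proof}

\begin{lemma}
The conductor $(R:V)$ is not contained in $Q$.
\end{lemma}
\begin{proof}
{\it A quadratic extension.} The local domain $\bar R=R/\fq$ has the real closed
quotient field $k$ and is not a field. So it is not a principal ideal domain. Choose
an ideal $\fa\supseteq\fq$ of $R$ whose image $\bar\fa$ is not principal, and take
$0\ne z\in\bar\fa$. For $c\in k$ close to $i$, the element $y=2(c^2+1)$ lies in
$z\bar V$, and $y\ge2$ in the ordering of $k$. As $\bar V$ is integral over
$\bar R$, $y$ is a root of a monic polynomial whose other coefficients lie in
$\bar\fa$. Since $y\ge2$, one of them has absolute value greater than $1$. So there
is $n\in\fa$ with $\bar n>1$.

Let $f$ be a root of $x^2-x+n$. This polynomial is irreducible modulo $Q$, and its
discriminant $(1-2f)^2=1-4n$ is a unit of $R$. Put $L=K(f)$, and let $\sigma$ also
denote the automorphism $f\mapsto1-f$ of $L$. The ring $R'=R[f]$ is \'etale over $R$.
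It has two maximal ideals, $\fn_1\ni f$ and $\fn_2\ni1-f$. Let $R_j=R'_{\fn_j}$; it
is faithfully flat over $R$.

The integral closure $V[f]$ of $V$ in $L$ also has two maximal ideals. Its
localizations $V_j\supseteq R_j$ are valuation rings, and $\sigma V_1=V_2$. They are
contained in the valuation ring $W'=W[f]$, whose maximal ideal $Q'$ has residue
field $k(i)$. After renumbering, $V_j/Q'=\bar V_j$.

We claim that $R_1R_2=W'$. Take a prime of $R'$ contained in $\fn_1\cap\fn_2$. By
going up, a prime of $V[f]$ above it lies in both maximal ideals. By the
independence of $\bar V_1$ and $\bar V_2$, it lies in $Q'$. Hence the elements of
$R\setminus\fq$ are units in the localization $R_1R_2$ of $R'$. Since $T[f]=W'$ by
Lemma~\ref{TW}, the claim follows.
\sn
{\it The modules.} Let $\mathfrak M_1$ be the maximal ideal of $V_1$. Consider the
$R'$-modules
\[
X=V_1\cap R_2,\qquad X_1=X\cap\mathfrak M_1,\qquad X_2=X\cap\fa R_2 .
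\]
They have rank $2$ over $R$, and $TX=W'$. By the claim, their localizations satisfy
\[
X_{\fn_1}=V_1,\qquad X_{\fn_2}=R_2,\qquad(X_1)_{\fn_1}=\mathfrak M_1,\qquad
(X_2)_{\fn_2}=\fa R_2 .
\]
We have $fX\subseteq X_1$. Since $1-f=n/f\in\fa R_2$, we also have
$(1-f)X\subseteq X_2$.

Suppose now that $(R:V)\subseteq Q$. Let $\varphi=\alpha+\beta\sigma$, with
$\alpha,\beta\in L$, be an $R$-endomorphism of $X$. Then
$\varphi f-f\varphi=(1-2f)\beta\sigma$, and therefore $\beta\sigma X\subseteq X$.
Localizing at $\fn_2$, we get $\beta V_2\subseteq R_2$. If $\beta\notin Q'$, then
$\beta$ is a unit of $W'=TR_2$. So $\beta R_2$ contains some $s\in R\setminus\fq$,
and $sV\subseteq R_2\cap K=R$. This is contrary to our assumption. Hence
$\beta\in Q'$, and $\varphi$ acts on $W'/Q'=k(i)$ as multiplication by $\bar\alpha$.

Since $W'$ is free over $W$, it follows that $X$ is indecomposable. Suppose that
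$\varphi$ maps $X$ isomorphically onto $X_j$. We reduce modulo $Q'$ and localize at
$\fn_j$. For $j=1$ we get $\bar\alpha\bar V_1=\fm_1$, which is impossible. For $j=2$
we get $\bar\alpha\bar R_2=\bar\fa\bar R_2$, where $\bar R_2=R_2/\fq R_2$. As
$\bar R\to\bar R_2$ is a flat local homomorphism, $\bar\fa$ is then principal, which
is also impossible. This contradicts Lemma~\ref{swap}.
\end{proof}

This completes the proof of Proposition~\ref{nec} and of Theorem~\ref{main}.

\subsection{Proof of Corollary~\ref{cor}}
1): In positive characteristic, no $k(Q)$ is real closed. If $R$ is countable, then
(E1) would give a countable complete non-trivially valued field. This is excluded by
Baire's theorem.
\sn
2): The integral closure $V$ of a noetherian domain $R$ is a Krull domain, by the
Mori--Nagata theorem. If it is a valuation domain, it is therefore a field or
discrete of rank $1$, and (E1) cannot hold. So (KS) holds if and only if $V$ is a
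field or a henselian discrete valuation ring.

In that case $R$ is local of dimension at most $1$. By Lemma~\ref{local}, every
finite free commutative $R$-algebra is a product of local rings, so $R$ is
henselian. Conversely, if $R$ is henselian local of dimension at most $1$, then its
integral closure is henselian local. By the Krull--Akizuki theorem, it is a field or
a discrete valuation ring.
\qed

\end{document}
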